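# Quantized Transport and Sound Emission in Thouless Pumping of Dark Solitons and Domain Walls

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that dark solitons and domain walls undergo quantized transport in a slowly varying continuous lattice, on the infinite line and in both focusing and defocusing Kerr media. The proof concerns the full time-dependent nonlinear Schrödinger equation. At pumping rate $\alpha$, the field follows the instantaneous state uniformly in space for a number of cycles proportional to $\ln(1/\alpha)$, and each cycle shifts it by the Chern number times the lattice period. The required spectral conditions are verified for deep sliding sublattices with any ratio of depths, including states with several notches of arbitrary widths. The first correction to the intensity is a sound wave emitted by the defect, for which we obtain a closed equation. We also show that the pump amplifies long sound waves by a fixed factor per cycle, however slow it is.

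## 1 Introduction

Thouless pumping [1] carries over to nonlinear waves: a bright soliton in a slowly and periodically varying lattice can move by a distance set by the Chern number of a linear band [2–4]. The effect has recently been predicted for states that do not vanish at infinity. Tao et al. [5] computed instantaneous dark solitons and found that they follow the Wannier centers. Ye, Ryazhapov, Kartashov and Konotop [6] integrated the evolution equation numerically and found domains of quantized transport for dark solitons and domain walls, on unstaggered and staggered backgrounds. To our knowledge, the effect has not been proved, and neither its accuracy nor its duration has been estimated.

The available nonlinear adiabatic theorems [7–9] concern states of finite power. The most recent one [9] treats trapped ground states and uses a spectral gap. Three obstacles arise for dark states. Their power is infinite, and the pump drives the whole line. The background supports gapless phonons. Finally, they are not energy minimizers: a notch carries a mode whose energy has the opposite sign to that of the phonons, which can cause instabilities [11,12], and a wall carries a continuum of such modes.

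Several of our ingredients have precedents. Stationary fronts in periodic potentials were constructed in [13], and the stability of discrete dark solitons near the anti-continuum limit was determined in [12]. Sound radiation by a gray soliton in a slowly varying field was treated rigorously in [10]. The hydrodynamics of lattice condensates [14], parametric excitation of their phonons [15], and non-quantized pumping of a condensate [16] are known. We use high-order approximate solutions to absorb polynomial losses, as in [18], and Krein's idea of reversing the energy on its negative subspace [19]. A corrected energy for a moving state also appears in [9].

In this work we overcome the three obstacles with a Lyapunov functional that vanishes exactly on the evolving phase mode of the infinite background. This gives an adiabatic theorem under conditions on the instantaneous states alone (Theorem 2). We verify these conditions for all four types of states of [6] in deep lattices (Theorem 1). We then show that, on the infinite line, the error of the adiabatic approximation can grow exponentially with the number of cycles (Theorem 3).

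## 2 The model and nonlinear background

We consider

$$i\Psi_z=-\tfrac12\Psi_{xx}-pP(x,\zeta)\Psi+\chi|\Psi|^2\Psi,\qquad \zeta=\zeta(\tau),\quad \tau=\alpha z, \tag{1}$$

where $P$ is smooth and $X$-periodic in both arguments. The pump is switched on smoothly: $\zeta=0$ for $\tau\le0$ and $d\zeta/d\tau=1$ for $\tau\geq1$. The lattice used in the figures of [6] is

$$P=r\cos^2(2\pi x/X)+\cos^2[\pi(x-\zeta)/X], \tag{2}$$

with $p=p_2$, $r=p_1/p_2$ and $X=d_2=2d_1$.

Let $\ell(\zeta)$ be smooth, with $\ell(0)=0$ and $\ell(\zeta+X)=\ell(\zeta)+C_1X$ for an integer $C_1$. For (2) we take $\ell=\zeta$. Substitute $\Psi=e^{i\int b\,dz}\psi(x-\ell,\tau)$, and from now on let $x$ denote the moving coordinate. Then

$$i\alpha\psi_\tau=(H+b)\psi+i\alpha\dot\ell\psi_x+\chi|\psi|^2\psi,\qquad H=-\tfrac12\partial_x^2-pP(x+\ell,\zeta), \tag{3}$$

where $\dot\ell=d\ell/d\tau$. The operator $H$ is periodic in $\zeta$. We use the cells $I_n=[(n-\frac12)X,(n+\frac12)X]$, the real product $\langle f,g\rangle=\mathrm{Re}\int\bar fg$, and the Wronskian $\mathrm{Wr}(f,g)=fg_x-gf_x$.

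The instantaneous background is a real solution of

$$(H+b)w+\chi w^3=0,\qquad w(x+X)=\sigma w(x),\qquad \int_{I_0}w^2dx=\rho, \tag{4}$$

with $\sigma=\operatorname{sign}\chi$. It is thus unstaggered in a defocusing medium and staggered in a focusing one. We call functions with this symmetry $\sigma$-periodic. The conserved power $\rho$ fixes $b(\zeta)$. For a real solution $u$ of the differential equation in (4), put

$$L_-=H+b+\chi u^2,\qquad L_+=H+b+3\chi u^2,$$

with a superscript $w$ when $u=w$.

Suppose that, on $\sigma$-periodic functions, $L_+^w$ is invertible and $\ker L_-^w$ is spanned by $w$. Let $q^{(1)},q^{(2)}$ be the $\sigma$-periodic solutions, orthogonal to $w$, of $L_-^wq^{(1)}=w_x$ and $L_-^wq^{(2)}=w_\tau-\dot\ell w_x$. Then $\xi=xw+q^{(1)}$ solves $L_-^w\xi=0$. The compressibility, phase stiffness and flux of the background are

$$K=\frac2X\int_{I_0}w\,(L_+^w)^{-1}w\,dx,\qquad D=\mathrm{Wr}(w,\xi),\qquad j=\big[\mathrm{Wr}(w,q^{(2)})-\dot\ell w^2\big]_{x=X/2}. \tag{5}$$

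## 3 Dark solitons and domain walls

We consider real solutions $u(x,\zeta)$ of $(H+b)u+\chi u^3=0$ that approach $s_+w$, with $s_+=1$, as $x\to+\infty$. As $x\to-\infty$ they approach either $s_-w$ with $s_-=\pm1$ (dark solitons) or zero (domain walls).

In a frozen lattice, perturbations $v=v_1+iv_2$ evolve with the generator $\mathcal A=-i\mathcal H$, where $\mathcal Hv=L_+v_1+iL_-v_2$. Since $\mathcal H(iu)=0$, slow phase modulations cost little energy. We therefore use the seminorm

$$[v]^2=\inf_{\vartheta\ \mathrm{real}}\left(\|v-iu\vartheta\|_{H^1}^2+\|\vartheta_x\|_{L^2}^2\right).$$

We call $(u,w,b)$ an *admissible loop* if the following conditions hold.

- **(A1)** The functions $u,w,b$ are smooth and $X$-periodic in $\zeta$. The function $u$ approaches its limits exponentially, with all derivatives, uniformly in $\zeta$.
- **(A2)** $L_+$ is invertible on $L^2(\mathbb R)$, the assumptions preceding (5) hold, and $KD>0$.
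- **(A3)** The spectrum of $\mathcal A$ has a bounded isolated part, symmetric about both axes, whose Riesz projection $\Pi$ is continuous in $\zeta$ and satisfies $\langle\mathcal H(1-2\Pi)v,v\rangle\ge c[v]^2$ with $c>0$. The same holds for $w$ on $\sigma$-periodic functions. The projection may be zero.

Condition (A3) separates modes of opposite energy. It requires no gap at zero frequency.

To construct such loops, choose a set $\mathcal O$ of occupied cells. It must contain all large positive $n$, and either all or none of the large negative $n$. Put $s_n=0$ outside $\mathcal O$ and $s_n=\sigma^n$ for large positive $n$. For consecutive elements $n<n'$ of $\mathcal O$, require

$$s_ns_{n'}=(-1)^{n'-n-1}\quad(\chi>0),\qquad s_ns_{n'}=-1\quad(\chi<0). \tag{6}$$

The choices $\mathcal O=\mathbb Z\setminus\{0\}$ and $\mathcal O=\{n\geq0\}$ give the on-site dark solitons and the walls of [6].

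Let $e_n$ be the positive normalized Dirichlet ground state of $H$ on $I_n$, extended by zero. Let $\mathcal M$ be the set of global maxima of $P$ in $x$, and define

$$\operatorname{dist}(x,x')=\Big|\int_x^{x'}\sqrt{2(\max P-P)}\Big|,\qquad d=\min_\zeta\operatorname{dist}(\mathcal M,\partial I_0),\qquad S=\max_\zeta\operatorname{diam}(\mathcal M\cap I_0),$$

where the diameter is also measured with $\operatorname{dist}$.

**Theorem 1.** *Suppose $S<2d$. Fix $\mathcal O$ and $S<S_1<S_2<2d$. For all sufficiently large $p$ and all $\rho$ with*

$$e^{-S_2\sqrt p}\le|\chi|\rho\le e^{-S_1\sqrt p},$$

*there is an admissible loop with $|u/\sqrt\rho-s_ne_n|\le e^{-c\sqrt p}$ on every $I_n$. The integer $C_1$ is the Chern number of the upper band of propagation constants. For the lattice (2), $S<2d$ holds for every $r\ge0$, and $C_1=1$.*

*Proof.* Here $o(1)$ means $O(e^{-c\sqrt p})$ for some $c>0$, so it absorbs powers of $p$.

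*Step 1: linear estimates.* Let $-\frac12f''+[p(\max P-P)+V]f=F$, with $\sup|V|/p\to0$. For any $\varepsilon>0$ and large $p$,

$$|f(x)|+|f'(x)|\le e^{(\operatorname{dist}(x,a)+\varepsilon)\sqrt p}\big(|f(a)|+|f'(a)|+\sup|F|\big), \tag{7}$$

$$|f(x)|+|f'(x)|\le e^{-(\operatorname{dist}(x,\mathcal M)-\varepsilon)\sqrt p}\sup|f|. \tag{8}$$

The first is Gronwall's inequality. The second is Agmon's estimate [20]. It holds for $F=0$, either on a cell with Neumann or $\sigma$-periodic conditions or on an interval joining two maxima. Both hold uniformly near any given $\zeta$, with $\mathcal M$ and $\operatorname{dist}$ frozen there. Their consequences below are therefore uniform over the cycle.

Let $\lambda_0$ and $\lambda_0+G$ be the lowest two Neumann eigenvalues of $H$ on $I_0$, with normalized eigenfunctions $f_1,f_2$. Let $\lambda_0+W$ be the lowest Dirichlet eigenvalue. Then, for any $\varepsilon>0$ and large $p$,

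$$W\le e^{-(2d-\varepsilon)\sqrt p},\qquad G\ge e^{-(S+\varepsilon)\sqrt p}. \tag{9}$$

The first bound follows from (8) by cutting off $f_1$ near $\partial I_0$.

For the second, assume $G\le1$ and let $a$ maximize $f_1$. By (8), $a$ is close to $\mathcal M$. The function $f=f_2-kf_1$, with $k=f_2(a)/f_1(a)$, vanishes at $a$ and solves $(H-\lambda_0-G)f=kGf_1$. Also $|\mathrm{Wr}(f_1,f_2)|\le2G$, so $|f'(a)|\le CG$. By (7), $|f|\le Ge^{(S+\varepsilon/2)\sqrt p}$ near the convex hull of $\mathcal M\cap I_0$. By (8), $f$ is exponentially small elsewhere. Since $\|f\|_{L^2}\ge1$, the bound follows.

By Neumann bracketing, the second Bloch eigenvalue of $H$ is at least $\lambda_0+G$. In the laboratory frame, the Bloch sum $\sum_ne^{iknX}e_n(x-\ell)$ has energy $\lambda_0+W$. Its projection on the first band therefore never vanishes. This section is periodic in $k$ and acquires the factor $e^{-ikC_1X}$ over a cycle, so the Chern number is $C_1$.

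*Step 2: an adapted norm.* Put $m=\int e_0^4$ and $\nu=|\chi|\rho m$. Since $X^{-1}\le m\le C\sqrt p$, (9) gives $W/\nu=o(1)$ and $\nu/G=o(1)$. Let $h_n\geq0$ be the Neumann form of $H-\lambda_0$ on $I_n$, and set

$$\|v\|_{*,n}^2=\nu^{-1}h_n(v)+\|v\|^2_{L^2(I_n)},\qquad \|v\|_*^2=\sum_n\|v\|^2_{*,n}.$$

Then $\|v\|_{H^1(I_n)}\le C\sqrt p\,\|v\|_{*,n}$. Write $v=\sum a_ne_n+v^\perp$, with $v^\perp$ orthogonal to all $e_n$. From $h_n(e_n)=W$ we get

$$h_n(v^\perp)\ge\tfrac G2\|v^\perp\|^2_{L^2(I_n)},\qquad |h_n(e_n,v)|^2\le Wh_n(v).$$

Consequently the $L^2(I_n)$ and $L^\infty(I_n)$ norms of $v^\perp$ are $o(1)\|v\|_{*,n}$.

On a sufficiently small fixed neighborhood $\mathcal N$ of the cell boundaries we also have

$$\|v\|^2_{H^1(\mathcal N\cap I_n)}\le Cp\nu\|v\|_{*,n}^2. \tag{10}$$

To see this, split $v$ at the Neumann energy $\lambda_0+1$. The $O(\sqrt p)$ low eigenfunctions are controlled by (8). The high part has squared $H^1$ norm at most $Cp\,h_n(v)$.

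*Step 3: existence.* With $u=\sqrt\rho\,\hat u$ and $b=-\lambda_0-\sigma\nu\hat b$, the stationary equation becomes

$$\nu^{-1}(H-\lambda_0)\hat u+\sigma(\hat u^3/m-\hat b\hat u)=0. \tag{11}$$

Whenever $\hat b=1+o(1)$ and $\hat u=s_ne_n+o(1)$ uniformly on each cell, Step 2 shows that the forms of $\Lambda_\pm=L_\pm/\nu$ are

$$\begin{aligned}
\Lambda_+(v,v)&=\sigma\sum(3s_n^2-1)a_n^2+\nu^{-1}\sum h_n(v^\perp)+o(1)\|v\|_*^2,\\
\Lambda_-(v,v)&=\sigma\sum(s_n^2-1)a_n^2+\nu^{-1}\sum h_n(v^\perp)+o(1)\|v\|_*^2.
\end{aligned}\tag{12}$$

Thus $\Lambda_+$ has a uniformly bounded inverse from the dual of the $*$-norm. The second derivatives of (11) are bounded by powers of $p$.

First solve (11) on one cell, with $\sigma$-periodic conditions and unit $L^2$ norm. The pair $(e_0,1)$ has residual $o(1)$ in the dual norm, because $e_0^3/m-e_0$ is orthogonal to $e_0$. By (12), the linearization in $(\hat u,\hat b)$, including the constraint, has a uniformly bounded inverse. The Newton–Kantorovich theorem gives $\hat w=e_0+o(1)$ and $\hat b=1+o(1)$. By (12) again, $\ker L_-^w$ is simple and $K=(1+o(1))/(\chi Xm)$.

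Next take a smooth partition of unity $\eta_n(x)=\eta_0(x-nX)$ that varies only in $\mathcal N$. Put $\hat u_0=\hat w\sum s_n\sigma^n\eta_n$. By (8), $\hat u_0-s_ne_n$ is $o(1)$ in each cell norm. The residual of $\hat u_0$ is supported in finitely many components of $\mathcal N$, where it is $O(\nu^{-1}e^{-(d-\varepsilon)\sqrt p})$. By (10), its dual norm is $o(1)$. Newton–Kantorovich now gives a solution with $\|\hat u-\hat u_0\|_*=o(1)$.

Local uniqueness and the implicit function theorem give smoothness and periodicity in $\zeta$. The difference $\hat u-\hat u_0$ solves a linear equation with compactly supported source and an invertible operator of the form (12). Conjugation by a small exponential weight (the Combes–Thomas argument [21]) gives exponential decay. Differentiating the equation gives the same for all derivatives. This proves (A1).

*Step 4: spectral splitting.* Without the error terms in (12), the spectrum of $\mathcal A/\nu$ consists of $0$ (occupied cells), $\pm i$ (empty cells), and imaginary values of modulus at least $G/2\nu$. On circles of radius $1/3$ about $0$ and $\pm i$, its resolvent is uniformly bounded from the dual norm to the $*$-norm.

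Hence the true Riesz projections $\Pi_0$ (near $0$), $\Pi_1$ (near $\pm i$) and $\Pi_2=1-\Pi_0-\Pi_1$ differ by $o(1)$ from the unperturbed ones. Their ranges are $\mathcal H$-orthogonal. They preserve real and imaginary parts, since $\mathcal A$ anticommutes with complex conjugation.

Choose $\Pi=\Pi_1$ for $\chi>0$ and $\Pi=\Pi_0$ for $\chi<0$. Then

$$\mathcal H(1-2\Pi)=\sigma\mathcal H\Pi_0-\sigma\mathcal H\Pi_1+\mathcal H\Pi_2 .$$

By (12), this form is coercive on $\operatorname{Ran}\Pi_1$, on $\operatorname{Ran}\Pi_2$, and on the real part of $\operatorname{Ran}\Pi_0$. For the background on one cell, the imaginary part of $\operatorname{Ran}\Pi_0$ is spanned by $iw$, so (A3) follows there. On the line it remains to prove

$$\sigma\langle L_-q,q\rangle\ge c[iq]^2\qquad\text{for real $q$ with } iq\in\operatorname{Ran}\Pi_0, \tag{13}$$

where $c$ may depend on $p$ and $\rho$.

*Step 5: the sign of the phonon energy.* Let $x_n$ maximize $e_n$, and define $\mathrm{Tr}\,q=(q(x_n)/e_n(x_n))_{n\in\mathcal O}$. By Step 2, this differs from $(a_n)_{n\in\mathcal O}$ by $o(1)\|q\|_*$. So $\Lambda_-$ is uniformly nondegenerate on $E=\ker\mathrm{Tr}$.

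Each $t\in\ell^2(\mathcal O)$ therefore has a unique extension $q_t$ with $\mathrm{Tr}\,q_t=t$ and $\Lambda_-(q_t,E)=0$. It satisfies $q_t=\sum t_ne_n+o(1)\|t\|$. We have $\Lambda_-(q_t,f)=\langle\mathcal Jt,\mathrm{Tr}f\rangle$, where $\mathcal J$ is symmetric and $\|\mathcal J\|=o(1)$.

Put $\vartheta_n=q_t(x_n)/u(x_n)$. Let $Y_n$ solve $L_-Y_n=0$ with $Y_n(x_n)=0$ and $Y_n'(x_n)=1$. Between consecutive occupied points,

$$q_t=\vartheta_nu+(\vartheta_{n'}-\vartheta_n)\,u(x_{n'})\,Y_n/Y_n(x_{n'}).$$

On an empty half-line, $q_t$ is a multiple of $u$. Integration by parts gives

$$\langle L_-q_t,q_t\rangle=\sum_{n\in\mathcal O}\frac{u(x_n)u(x_{n'})}{2Y_n(x_{n'})}(\vartheta_{n'}-\vartheta_n)^2. \tag{14}$$

By Sturm's theorem, the sign of $Y_n(x_{n'})$ is $(-1)^N$, where $N$ counts the negative Dirichlet eigenvalues of $L_-$ on $(x_n,x_{n'})$. By (12), $N=0$ for $\chi<0$. For $\chi>0$, the intermediate $e_k$ span a negative subspace whose orthogonal complement is positive, so $N=n'-n-1$.

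Rule (6) now gives every coefficient in (14) the sign $\sigma$, and (7) bounds the coefficients away from zero. Interpolating $\vartheta_n$ linearly yields $\sigma\langle\mathcal Jt,t\rangle\ge c[iq_t]^2$. Since $\sigma\mathcal J\ge0$, we also have $\|\mathcal Jt\|^2\le o(1)\,\sigma\langle\mathcal Jt,t\rangle$.

For $q$ as in (13), write $q=q_t+f$ with $f\in E$. Let $\Pi_0$ also denote its action on imaginary parts. For $f'\in E$ we have $\|\Pi_0f'\|_*=o(1)\|f'\|_*$, and

$$\Lambda_-(f,f')=\Lambda_-(q,\Pi_0f')=\langle\mathcal Jt,\mathrm{Tr}\,\Pi_0f'\rangle+\Lambda_-(f,\Pi_0f').$$

Nondegeneracy on $E$ gives $\|f\|_*\le o(1)\|\mathcal Jt\|$. Therefore

$$\sigma\Lambda_-(q,q)=\sigma\langle\mathcal Jt,t\rangle+\sigma\Lambda_-(f,f)\ge\tfrac12\sigma\langle\mathcal Jt,t\rangle+\|f\|_*^2,$$

which proves (13) and (A3).

Now apply this step with $u=w$. The solution $\xi-\xi(x_0)w/w(x_0)$ equals $DY_0/w(x_0)$, and its value at $x_0+X$ is $\sigma Xw(x_0)$. Hence

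$$D=\sigma Xw(x_0)^2/Y_0(x_0+X),\qquad Y_0(x_0+X)>0. \tag{15}$$

Thus $KD>0$, which completes (A2).

*Step 6: the sliding lattice.* Put $\theta=2\pi x/X$ in the laboratory frame and $\beta=2\pi\zeta/X$. The cell is $|\theta-\beta|\le\pi$, and by symmetry we may take $0\le\beta\le\pi/2$. Choose $\mu\ge r$ and $\theta_0\in[0,\pi/2]$ with $(\mu-r)\cos\theta_0=\frac14\cos\beta$ and $\mu\sin\theta_0=\frac14\sin\beta$. Then

$$\max P-P=(\mu-r)(\cos\theta-\cos\theta_0)^2+\mu(\sin\theta-\sin\theta_0)^2. \tag{16}$$

The maximum is unique and interior unless $\beta=\pi/2$ and $r>1/4$. So $S=0<d$ for $r\le1/4$.

For $r>1/4$, put $s_*=\sin\theta_*=1/(4r)$ and drop the common factor $\sqrt2X/2\pi$ from all distances. Then

$$0<S=2\sqrt r\int_{\theta_*}^{\pi/2}(\sin\theta-s_*)\,d\theta<2\sqrt r .$$

For every $\beta$, (16) is at least $r(\sin\theta-\sin\theta_0)^2$, with $0\le\sin\theta_0\le s_*$. The path from $\theta_0$ to the left boundary covers $[-\pi/2,0]$ and has length at least $\sqrt r$. The path to the right boundary covers $[\theta_0,\pi-\theta_0]$ and has length at least $S$. The second maximum at $\beta=\pi/2$ is the mirror image of the first. Hence $2d>S$. ∎

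## 4 Topological pumping and instabilities

We now turn to the evolution. Define the excess power of the defect by

$$M=\int_{\mathbb R}(u^2-w^2)\,dx\quad\text{(soliton)},\qquad M=\int_{\mathbb R}\big(u^2-1_{x>-X/2}\,w^2\big)\,dx\quad\text{(wall)}.$$

Let $\varphi(y,\tau)$ be the solution, with zero initial data, of

$$(K\varphi_\tau)_\tau-D\varphi_{yy}=F(\tau)\,\delta(y),\qquad F=\begin{cases}M_\tau&\text{(soliton)},\\ 2(M_\tau+j)&\text{(wall)}.\end{cases} \tag{17}$$

**Theorem 2.** *Take any admissible loop and any $\varepsilon\in(0,\frac12)$. There is $c>0$ such that the following holds for all small $\alpha$. If $\|\psi(\cdot,0)-u(\cdot,0)\|_{H^1}\le\alpha^5$, then for $0\le\tau\le c\ln(1/\alpha)$ the solution of (3) satisfies*

$$\sup_x|\psi-e^{i\Theta}u|\le\alpha^{1-\varepsilon}, \tag{18}$$

$$\sup_x\Big||\psi|^2-u^2+2\alpha\,\varphi_\tau(\alpha x,\tau)\,u\,L_+^{-1}u\Big|\le\alpha^{2-\varepsilon}. \tag{19}$$

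*Here $\Theta$ is real, $|\Theta_x|\le\alpha^{1-\varepsilon}$, and $L_+^{-1}u$ denotes the bounded solution. In particular, whenever $\zeta=nX$ in this range, the laboratory field obeys*

$$\sup_x\big||\Psi(x,z)|-|u(x-nC_1X,0)|\big|\le\alpha^{1-\varepsilon}. \tag{20}$$

*The conclusions also hold if $\varphi$ is given initial data in $C_c^\infty(y>0)$, extended evenly for a wall. The input field is then the function $\psi_a(\cdot,0)$ constructed below, whose intensity differs from $u^2$ by $O(\alpha)$.*

Solutions are understood as exact periodic solutions at the occupied ends plus an $H^1$ function. Together, Theorems 1 and 2 prove quantized transport in the lattice (2). In the proof, constants may depend on the loop but not on $\alpha$.

*Proof. Step 1: expansion far from the defect.* At each occupied end put $y=\alpha x$ and seek

$$\psi^\pm=s_\pm e^{i\varphi^\pm}U^\pm,\qquad \varphi^\pm=\sum_{k\ge0}\alpha^k\varphi_k^\pm(y,\tau),\qquad U^\pm=w+\sum_{k\ge1}\alpha^kU_k^\pm(x,y,\tau).$$

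The $U_k$ are $\sigma$-periodic in $x$, with $\mathrm{Im}\,U_k\perp w$. At order $\alpha^k$, Eq. (3) reads

$$L_+^w\mathrm{Re}\,U_k=-\varphi_{k-1,\tau}\,w+\dots,\qquad L_-^w\mathrm{Im}\,U_k=\varphi_{k-1,y}\,w_x+\dots \tag{21}$$

The omitted terms are determined by $\varphi_0,\dots,\varphi_{k-2}$. For $k=1$ they are $0$ and $w_\tau-\dot\ell w_x$, and the second equation is solvable because $\rho$ is constant.

At higher orders, solvability is the cell average of the continuity equation

$$\alpha\partial_\tau|\psi|^2+\partial_x\big(\mathrm{Im}\,\bar\psi\psi_x-\alpha\dot\ell|\psi|^2\big)=0.$$

By (21) and (5), the averaged intensity and flux at order $\alpha^{k+1}$ are $-K\varphi_{k,\tau}+\dots$ and $D\varphi_{k,y}+\dots$. So solvability at order $\alpha^{k+2}$ is

$$(K\varphi_{k,\tau})_\tau-D\varphi_{k,yy}=f_k,\qquad \pm y>0, \tag{22}$$

where $f_0=0$ and $f_k$ is determined by the earlier phases.

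*Step 2: matching at the defect.* Put $\Phi=\varphi^+(0,\tau)=\sum\alpha^k\Phi_k$ and $\Delta_k=\varphi_k^-(0,\tau)-\varphi_k^+(0,\tau)$, with $\Delta_0=0$. Taylor expansion in $y=\alpha x$ gives $e^{-i\Phi}\psi^\pm=\sum\alpha^kV_k^\pm(x,\tau)$, with coefficients of polynomial growth in $x$. With $\gamma_\pm=\varphi^\pm_{k-1,y}(0,\tau)$,

$$\mathrm{Im}\,V_k^+=s_+\gamma_+\xi+\dots,\qquad \mathrm{Im}\,V_k^-=s_-(\gamma_-\xi+\Delta_kw)+\dots \tag{23}$$

The omitted terms involve only $\varphi_0,\dots,\varphi_{k-2}$ and $\Delta_1,\dots,\Delta_{k-1}$.

Let $\eta_\pm$ be smooth, supported in $\pm x>0$, and equal to one for $\pm x\ge X$. For a wall, omit the minus end. We seek a formal solution $e^{i\Phi}\sum\alpha^kV_k$ of (3) with

$$V_0=u,\qquad V_k=\sum_\pm\eta_\pm V_k^\pm+B_k,$$

where every $B_k$ decays exponentially. The $V_k^\pm$ solve the same hierarchy with $u$ replaced by $s_\pm w$. Inductively, therefore, $L_+\mathrm{Re}\,B_k$ and $L_-\mathrm{Im}\,B_k$ must equal exponentially decaying sources.

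The real equation is solved by (A2) and exponential conjugation. In the imaginary equation, the new unknowns enter only through (23), because $\Phi_{k-1,\tau}$ multiplies the real function $u$.

For a soliton, a decaying solution exists exactly when the source is orthogonal to $u$ and to a second solution $u_2$ of $L_-u_2=0$, normalized by $\mathrm{Wr}(u,u_2)=1$. By Green's identity, the first condition prescribes $D(\gamma_+-\gamma_-)$. Together with the known jump $\Delta_{k-1}$ and (22), this determines $\varphi^\pm_{k-1}$. The second condition contains $\Delta_k$ with coefficient $\pm\frac12$ and determines it.

For a wall, invertibility of $L_+$ places $-b$ outside the spectrum of $H$. Thus $L_-$ has an exponential dichotomy at $-\infty$, with $u$ as its decaying solution. Orthogonality to $u$ is then the only condition, and it prescribes the Neumann datum $D\gamma_+$.

At first order, $L_+\mathrm{Re}\,V_1=-\Phi_{0,\tau}u$ and $L_-\mathrm{Im}\,V_1=u_\tau-\dot\ell u_x$. The flux $\mathrm{Wr}(u,\mathrm{Im}\,V_1)-\dot\ell u^2$ has $x$-derivative $-\partial_\tau u^2$. At distant cell boundaries of an occupied end it tends to $D\gamma_\pm+j$. Integrating over $x$ shows that $\varphi_0=\varphi$ solves (17).

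All higher phases are given zero initial data. Since $KD>0$, the problems (22) are wave equations with Dirichlet or Neumann data (for a soliton, after separating even and odd parts). The boundary data vanish to infinite order at $\tau=0$. Standard energy estimates give smooth solutions, with each derivative bounded by $Ce^{C\tau}$. For $|y|\ge C(1+\tau)$ they are independent of $y$ and agree at the two ends.

Truncate all series at order $\alpha^{12}$ and put

$$\psi_a=\sum_\pm\eta_\pm\psi^\pm+e^{i\Phi}\sum_{k\geq0}\alpha^kB_k,\qquad \Theta=\Phi_0+\sum_\pm\eta_\pm(\varphi_0^\pm-\Phi_0),\qquad U_a=e^{-i\Theta}\psi_a,$$

where $B_0=u-\sum_\pm\eta_\pm s_\pm w$. By Taylor's formula, the residual in (3) is at most $C\alpha^{13}e^{C\tau}$ in $C^3$. Without an initial packet, $\psi_a(\cdot,0)=u(\cdot,0)$.

Choose $c$ so small that the finitely many factors $Ce^{C\tau}$ in this proof are below $\alpha^{-\varepsilon/2}$. Then $\psi_a$ satisfies (18) and (19) with room to spare. Moreover, $U_a-u$, $\Theta_x$ and $\alpha\Theta_\tau$ are $O(\alpha^{1/2})$, together with the derivatives used below. At an empty end, $U_a-u$ and the residual also carry an exponentially decaying factor.

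*Step 3: forms that vanish on the phase mode.* Call a bilinear form $B$ *local, of size $N$*, if, for some fixed $\kappa>0$,

$$|B(f,f')|\le Ne^{-\kappa|m-n|}\|f\|_{H^1}\|f'\|_{H^1}$$

whenever $f$ and $f'$ are supported within distance $X$ of $mX$ and $nX$. Put $g_0=iu$. We claim that a symmetric local form with $B(g_0,\cdot)=0$ obeys

$$|B(v,v)|\le CN[v]^2. \tag{24}$$

Indeed, take a nearly optimal $\vartheta$ in the definition of $[v]$ and put $\vartheta_n=\vartheta(nX)$. Then $v=f+g_0\sum\vartheta_n\eta_n$, with

$$\|f\|_{H^1}^2+\sum(\vartheta_{n+1}-\vartheta_n)^2\le C[v]^2.$$

Because $B$ annihilates $g_0$,

$$B(v,v)=B(f,f)+2\sum_{m,n}(\vartheta_n-\vartheta_m)B(\eta_mf,\eta_ng_0)-\tfrac12\sum_{m,n}(\vartheta_n-\vartheta_m)^2B(\eta_mg_0,\eta_ng_0).$$

Summing the exponential bound proves (24).

Now put $g=iU_a$. For a wall, merge all $\eta_n$ with $n\le0$ into one function. Define $l_n=\eta_ng/\langle\eta_ng,g\rangle$, and define $l_n^0$ in the same way from $g_0$. The denominators are bounded below. Let $f$ be bounded in $H^1$ on each cell and exponentially decaying at an empty end, and put $f_n=\eta_nf$. Then

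$$\mathcal C[f]=\sum_n\big(f_n\otimes l_n+l_n\otimes f_n-\langle f_n,g\rangle\,l_n\otimes l_n\big)$$

is symmetric and local, of the same size as $f$, and $\mathcal C[f]g=f$. The operator

$$Tv=v+(g-g_0)\sum_n\langle l_n^0,v\rangle\eta_n$$

is a local $O(\alpha^{1/2})$ perturbation of the identity, with $Tg_0=g$. Thus (24) applies to symmetric local forms that annihilate $g$, with $[v]$ replaced by $[T^{-1}v]$.

*Step 4: the Lyapunov functional.* Linearize (3) by writing $\psi=e^{i\Theta}(U_a+v)$. This gives $v_z=\mathcal A_\alpha v$, where $\mathcal A_\alpha=-i\mathcal H_\alpha$ and

$$\mathcal H_\alpha v=\tfrac12(-i\partial_x+\Theta_x)^2v+i\alpha\dot\ell(\partial_x+i\Theta_x)v+(b-pP+\alpha\Theta_\tau)v+\chi(2|U_a|^2v+U_a^2\bar v).$$

This operator is symmetric. As local forms, $\mathcal H_\alpha-\mathcal H=O(\alpha^{1/2})$ and $\partial_z\mathcal H_\alpha=O(\alpha)$. Phase invariance of (3) gives

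$$\mathcal A_\alpha g-g_z=O(\alpha^{12}),\qquad \mathcal H_\alpha g=O(\alpha). \tag{25}$$

Let $\Pi_\alpha$ be the Riesz projection of $\mathcal A_\alpha$ along the contours that define $\Pi$. It maps $H^{-1}$ to $H^1$. Exponential conjugation of the resolvent shows that it is local, with $\Pi_\alpha-\Pi=O(\alpha^{1/2})$ and $\partial_z\Pi_\alpha=O(\alpha)$.

The identity $\mathcal H_\alpha\mathcal A_\alpha=-\mathcal A_\alpha^*\mathcal H_\alpha$ and the symmetry of the contours give $\mathcal H_\alpha\Pi_\alpha=\Pi_\alpha^*\mathcal H_\alpha$. Hence $\mathcal H_\alpha(1-2\Pi_\alpha)$ is a symmetric form conserved by the frozen flow. Define

$$\mathcal Q=\mathcal H_\alpha(1-2\Pi_\alpha)+\mathcal C,\qquad \mathcal C=-\mathcal C\big[(1-2\Pi_\alpha^*)\mathcal H_\alpha g\big].$$

Then $\mathcal C=O(\alpha)$ by (25), and $\mathcal Qg=0$ exactly.

The form $T^*\mathcal QT-\mathcal H(1-2\Pi)$ is local, has size $O(\alpha^{1/2})$, and annihilates $g_0$. By (24) and (A3),

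$$\langle\mathcal Qv,v\rangle\ge c[T^{-1}v]^2. \tag{26}$$

Along the linearized flow, $\frac d{dz}\langle\mathcal Qv,v\rangle=\langle\mathcal Bv,v\rangle$, where

$$\mathcal B=\mathcal Q_z+\mathcal Q\mathcal A_\alpha+\mathcal A_\alpha^*\mathcal Q=\mathcal Q_z+\mathcal C\mathcal A_\alpha+\mathcal A_\alpha^*\mathcal C.$$

The second expression shows that $\mathcal B$ is local of size $O(\alpha)$. The first, together with $\mathcal Qg=0$, gives

$$\mathcal Bg=\mathcal Q(\mathcal A_\alpha g-g_z)=O(\alpha^{12}).$$

Applying (24) to $\mathcal B-\mathcal C[\mathcal Bg]$, we find

$$|\langle\mathcal Bv,v\rangle|\le C\alpha[T^{-1}v]^2+C\alpha^{12}\|v\|_{H^1}^2. \tag{27}$$

The form $\|\mathrm{Re}(\bar U_av)\|_{L^2}^2$ also annihilates $g$. Therefore

$$\frac d{dz}\|v\|^2_{L^2}=-4\chi\int\mathrm{Re}(\bar U_av)\,\mathrm{Im}(\bar U_av)\,dx\le C[T^{-1}v]\,\|v\|_{L^2}. \tag{28}$$

Set $\mathcal E=\langle\mathcal Qv,v\rangle+\alpha^2\|v\|_{L^2}^2$. Gårding's inequality and (26) give $c\alpha^2\|v\|^2_{H^1}\le\mathcal E\le C\|v\|_{H^1}^2$. By (26)–(28), $d\mathcal E/dz\le C\alpha\mathcal E$. Hence, for $z\geq z'$,

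$$\|v(z)\|_{H^1}\le C\alpha^{-1}e^{C\alpha(z-z')}\|v(z')\|_{H^1}. \tag{29}$$

The same proof applies to the $y$-independent approximate background on one cell. There (29) also holds in $H^3$. Indeed, $\langle\mathcal H_\alpha\mathcal A_\alpha v,\mathcal A_\alpha v\rangle$ controls $\|v\|_{H^3}^2$ up to a multiple of $\|v\|_{H^1}^2$, and its $z$-derivative is $O(\alpha)\|v\|_{H^3}^2$.

*Step 5: the nonlinear estimate.* By (29), the Duhamel operators on our interval of $z$ have norm at most $\alpha^{-3}$. On one cell the residual is at most $\alpha^{12}$, and $H^3$ is an algebra. A contraction argument gives an exact background within $C\alpha^9$ of the approximate one in $H^3$.

Add this correction, multiplied by $\sum_\pm\eta_\pm s_\pm$, to $\psi_a$. The new residual is $O(\alpha^9)$ in $H^1$ on each cell. For $|x|>C(1+\tau)/\alpha$ it contains only the exponentially decaying tails of the $B_k$. Its $H^1(\mathbb R)$ norm is therefore at most $\alpha^8$.

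Let $N$ be the supremum, up to the current distance, of the $H^1$ norm of the remaining error. While $N\le1$, Duhamel's formula gives

$$N\le C\alpha^{4-\varepsilon/2}+\alpha^{-3}\big(\alpha^8+C\alpha^9N+CN^2\big).$$

By continuity, $N\le\alpha^{7/2}$ throughout the interval, and the local solution continues over all of it. This proves (18) and (19). Periodicity of $u$ in the moving frame gives (20). ∎

Equation (17) identifies the source of the sound. A soliton radiates because its missing power changes during the cycle. A wall has the additional source $j$, because the undisturbed background carries the power $C_1\rho+\oint j\,d\tau$ past a fixed point per cycle, and this need not be quantized.

For example, for $r=0$ and $\chi>0$, (5) gives $j=-D\dot\ell$ and $D=X/\int_{I_0}w^{-2}$. The transported power is then $\rho-X^2/\int_{I_0}w^{-2}$, in agreement with Leggett's formula [17]. The wall nevertheless advances by a full period, and the difference is launched into the background. This radiation is a natural candidate for the weak traveling excitations reported in [6].

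The coefficients of (17) are themselves modulated by the pump, and this causes an instability.

**Theorem 3.** *Suppose that $KD$ is not constant along an admissible loop. Then there are $\gamma,c',n_0>0$ and an initial packet as in Theorem 2 such that, for small $\alpha$,*

$$\sup_{x,\ \tau\in[nX,(n+1)X]}\big||\psi|^2-u^2\big|\ge\alpha e^{\gamma n},\qquad n_0\le n\le c'\ln(1/\alpha). \tag{30}$$

*The hypothesis holds for the loops of Theorem 1 in the lattice (2), for every $r>0$ and sufficiently large $p$.*

*Proof.* The Fourier transform of (17) is $(K\hat\varphi_\tau)_\tau+Dk^2\hat\varphi=F$, with periodic coefficients and source for $\tau\ge1$. Put $t=\int\sqrt{D/K}\,d\tau$ and $R=(KD)^{1/4}$. For $f=R\hat\varphi$, the homogeneous equation becomes

$$-f_{tt}+(R_{tt}/R)f=k^2f.$$

Its spectrum starts at zero, since $R$ is a positive periodic solution. Borg's theorem [22] states that a Hill operator without finite spectral gaps has a constant potential. That constant would have to be zero here, forcing $R$ to be constant. Hence some $k^2>0$ lies in a gap.

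At this $k$, every solution is the sum of a periodic, a decaying and a growing Floquet solution. The coefficient of the growing one is a nonconstant affine function of the initial packet, so we can make it nonzero. Then $|\hat\varphi_\tau|\ge ce^{\gamma_0n}$, with $\gamma_0>0$, somewhere in each sufficiently late cycle.

The support of $\varphi$ has length $O(n)$. Any fixed number of cells around the defect contributes only $O(\alpha e^{C\tau})$ to $\hat\varphi_\tau$. So $|\varphi_\tau|\ge ce^{\gamma_0n}/n$ at some point far inside an occupied end. There the cell average of $2uL_+^{-1}u$ is close to $K\ne0$. Now (19) gives (30) for any $\gamma<\gamma_0$.

It remains to treat the lattice (2). Let $\mathcal L(\zeta)$ be the length of a cell measured with $\operatorname{dist}$. At $\zeta=X/4$, (7) and (15) give

$$|D|\ge\rho\,e^{-(\mathcal L(X/4)+\varepsilon)\sqrt p}.$$

At $\zeta=0$ we have $x_0=0$, and the cell boundary is at distance $\mathcal L(0)/2$ from both adjacent maxima. Evaluate $\mathrm{Wr}(w,Y_0)=w(0)$ there and apply (8) to both functions. This gives $\sup_{[0,X]}|Y_0|\ge e^{(\mathcal L(0)-\varepsilon)\sqrt p}$. The bound on $q_t$ in Step 5 of the proof of Theorem 1 gives $\sup_{[0,X]}|Y_0|\le C\sqrt p\,Y_0(X)$. By (15),

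$$|D|\le\rho\,e^{-(\mathcal L(0)-2\varepsilon)\sqrt p}\qquad\text{at }\zeta=0.$$

Since $K$ varies by at most a power of $p$, it suffices to show that $\mathcal L(0)>\mathcal L(X/4)$. In the units of Step 6, Minkowski's inequality gives

$$\mathcal L(0)=2\int_0^\pi\sqrt{r\sin^2\theta+\sin^2(\theta/2)}\,d\theta\ge4\sqrt{1+r}.$$

For $0<r\le1/4$, (16) gives $\mathcal L(X/4)\le4$. For $r>1/4$, convexity in $s_*=1/(4r)$ gives

$$\mathcal L(X/4)=2\sqrt r\int_0^\pi|\cos\theta-s_*|\,d\theta\le2\sqrt r\,[2+(\pi-2)s_*]<4\sqrt r\sqrt{1+4s_*}=4\sqrt{1+r}.$$

The last inequality uses concavity of the square root and $\pi<2\sqrt5$. ∎

The amplified waves have wavelengths of order $1/\alpha$. A finite computational window admits only discrete wavenumbers and may miss these resonances. Theorem 3 therefore does not contradict the long stable runs reported in [6].

## 5 Conclusion

Dark solitons and domain walls of the continuous nonlinear Schrödinger equation are pumped by the Chern number in deep lattices, for either sign of the nonlinearity. We have proved this on the infinite line, with a uniform error bound, over a number of cycles that diverges in the adiabatic limit. The defect emits a sound wave governed by (17). In two deep sliding sublattices, long sound waves are amplified at a rate per cycle that does not vanish with $\alpha$, so no $O(\alpha)$ error bound can hold over arbitrarily many cycles for all inputs carrying such waves.

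The results have three limitations. They assume a smooth start of the pump. Theorem 1 is asymptotic in the lattice depth, so applying Theorem 2 at the particular parameters of [6] requires a separate check of (A1)–(A3). Finally, Theorem 3 establishes growth of the disturbance but does not decide whether the sound eventually dislodges the defect.
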